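\documentclass[11pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\simc}{\mathrm{sc}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
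\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Smoothness of centralizers in linear algebraic groups]
{On the smoothness of centralizers \\ in disconnected and non-reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a linear algebraic group over an algebraically closed field of
characteristic $p>0$. For $G$ connected and reductive, Herpel proved that all
scheme-theoretic centralizers in $G$ are smooth exactly when $p$ is pretty good
for $G$. We define pretty good primes for arbitrary $G$ and prove the same
equivalence for all reductive groups, with no hypothesis on the component group,
and for all parabolic subgroups. We also prove it for every subgroup of $\GL_n$
defined by equations of degree at most $d$, where $d\geq 2$, as soon as
$p>d(n-2)$. This bound is optimal for all $d$ and $n$. For reductive groups we
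turn the condition into an explicit classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be
an \emph{algebraic group} over $k$, that is, a smooth affine $k$-group scheme of
finite type. We say that \emph{all centralizers in $G$ are smooth} if the
scheme-theoretic centralizer $C_G(H)$ is smooth for every closed subgroup scheme
$H\subseteq G$. Building on work of Richardson \cite{Ri67} and of Bate, Martin,
R\"ohrle and Tange \cite{BMRT}, Herpel determined the connected reductive groups
with this property (\cite[Thm.\ 1.1]{He13}). He calls $p$ \emph{pretty good for a
root datum} $(X,\Phi,Y,\Phi^\vee)$ if $X/\ZZ\Phi'$ and $Y/\ZZ\Phi'^\vee$ have no
$p$-torsion for any subset $\Phi'\subseteq\Phi$.

\begin{thm*}[Herpel]
All centralizers in a connected reductive group are smooth if and only if $p$ is
pretty good for its root datum.
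\end{thm*}

Less is known once either hypothesis on the group is dropped. For a disconnected
reductive group $G$, it suffices that $p$ be pretty good for the root datum of
$G^\circ$ and prime to $|G/G^\circ|$ (\cite[Thm.\ 3.3]{He13}). The second
condition cannot be omitted, but it is not necessary. Without it, smoothness has
been studied for particular kinds of actions: by Achar, Louren\c{c}o, Richarz and
Riche for groups preserving a pinning (\cite[Thm.\ 1.1]{ALRR}), by Adler, Lansky
and Spice for groups preserving a Borel--torus pair (\cite{ALS}), and by Cotner
for twisted centralizers of regular elements (\cite{Co26}). For non-reductive
groups, a theorem of Martin, Stewart and Topley (\cite[Thm.\ 1.1]{MST}) shows that
all centralizers in the fibres of a fixed finitely presented affine group scheme
are smooth in large enough characteristic. Their theorem covers general actions.
It rests on the Lefschetz principle and does not specify the bound.

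We give necessary and sufficient conditions in both directions. Let $T$ be a
maximal torus of $G$ with character group $X$, let $\Psi\subseteq X$ be the set of
non-zero weights of $T$ on $\Lie(G)$, and let $W=N_G(T)/C_G(T)$. We call $p$
\emph{pretty good for $G$} if
\begin{equation}\label{eq:pg}
X\Big/\Big(\ZZ\Psi'+\sum_{w\in V}(w-1)X\Big)
\end{equation}
has no $p$-torsion for any subset $\Psi'\subseteq\Psi$ and any subgroup
$V\subseteq W$. We say that an algebraic group $G\subseteq\GL_n$ is \emph{defined
in degree $d$} if $G(k)$ is the zero set in $\GL_n(k)$ of some polynomials of
degree at most $d$ in the matrix entries. Our main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $G$ be an algebraic group. If all centralizers in $G$ are smooth, then $p$ is
pretty good for $G$. The converse holds in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is reductive, but not necessarily connected;
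\item[(b)] $G$ is a parabolic subgroup of a connected reductive group, or a
subgroup of maximal rank of a connected reductive group for which $p$ is good;
\item[(c)] $G\subseteq\GL_n$ is defined in degree $d\geq2$, and $p>d(n-2)$.
\end{itemize}
Whenever $d\geq 2$ and $p\leq d(n-2)$, the converse fails for some connected
$G\subseteq\GL_n$ defined in degree $d$.
\end{thm}

In case (a) we obtain the following classification.

\begin{thm}\label{thm:reductive}
Let $G$ be a reductive group and let $\Gamma$ be its image in $\Out(G^\circ)$. All
centralizers in $G$ are smooth if and only if the following three conditions hold:
\begin{itemize}
\item[(i)] $p$ is pretty good for the root datum of $G^\circ$;
\item[(ii)] no element of $\Gamma$ stabilizes a connected component of the Dynkin
diagram and induces on it an automorphism of order $p$;
\item[(iii)] for every $p$-subgroup $\Sigma\subseteq\Gamma$, the diagonalizable
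group schemes $Z(G^\circ)^\Sigma$ and $(G^\circ/\Der G^\circ)^\Sigma$ are smooth.
\end{itemize}
\end{thm}

Given (i), condition (ii) excludes only the graph automorphisms of type $A$ for
$p=2$ and triality for $p=3$. If $p$ does not divide $|\Gamma|$, then (ii) and
(iii) follow from (i). So we recover both of Herpel's results, and the two notions
of a pretty good prime agree for connected reductive groups. We in fact prove a
finer statement, Theorem \ref{thm:fine}, in which the image of $H$ in
$\Out(G^\circ)$ is prescribed.

The proofs in \cite{BMRT} and \cite{He13} transfer smoothness from $\GL_n$ along
reductive pairs. Some of the groups in Theorem \ref{thm:reductive} do not form a
reductive pair with any $\GL_n$ (Example \ref{ex:nopair}), and we use such pairs
only for simple factors. We treat the semisimple and the nilpotent elements of
$\Lie(C_G(H))$ separately, as Herpel and Stewart do for normalizers in
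\cite{HS16}. The pretty good condition controls the semisimple elements in every
algebraic group. In the reductive case it also forces enough structure to control
the nilpotent ones.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:smooth} establishes
sufficient conditions for smoothness. Section \ref{sec:nonsmooth} shows that they
are necessary, and ends with the proofs of Theorems \ref{thm:main} and
\ref{thm:reductive}. Section \ref{sec:further} contains a criterion valid for
every algebraic group, an explicit bound for the conjugation case of
\cite[Thm.\ 1.1]{MST}, and examples.

\section{Preliminaries}\label{sec:prelim}

Centralizers, centers, kernels, intersections and fixed points are
scheme-theoretic. We write $\g=\Lie(G)$ and $\lt=\Lie(T)$.

\subsection{Centralizers and Lie algebras}\label{sec:facts}
We use the following standard facts about an algebraic group $G$.
\begin{itemize}
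\item[(F1)] If a group scheme $H$ acts by automorphisms on an affine group scheme
$K$ of finite type, then $\Lie(K^H)=\Lie(K)^H$. If $D\subseteq G$ is a
diagonalizable subgroup scheme, then $C_G(D)$ is smooth
(\cite[II, \S4, 2.5 and \S5, 2.8]{DG70}).
\item[(F2)] Closed subgroup schemes of $G$ of height at most one correspond to
$p$-subalgebras of $\g$, and homomorphisms from such a group scheme to an
algebraic group correspond to homomorphisms of $p$-Lie algebras
(\cite[II, \S7, 3.5 and no.\ 4]{DG70}).
\item[(F3)] Every semisimple element of $\g$ is $G^\circ(k)$-conjugate to an
element of $\lt$. Every nilpotent element of $\g$ lies in the Lie algebra of a
smooth connected unipotent subgroup (\cite[11.8, 14.26]{Bo91}).
\item[(F4)] The Cartan subgroup $C_G(T)^\circ$ is nilpotent, and its conjugates
are dense in $G^\circ$. A connected nilpotent algebraic group is the direct product
of its unique maximal torus and its unipotent radical
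(\cite[10.6, 11.10, 12.1]{Bo91}).
\end{itemize}

For $x\in\g$ let $G_x$ be the stabilizer of $x$ under the adjoint action. Thus
$x\in\g^H$ if and only if $H\subseteq G_x$. We call $x\in\g^H$
\emph{$H$-integrable} if $x\in\Lie(C_G(H)_\red)$.

\begin{lemma}\label{lem:jordan}
The centralizer $C_G(H)$ is smooth if and only if all semisimple and all nilpotent
elements of $\g^H$ are $H$-integrable.
\end{lemma}

\begin{proof}
The group scheme $C=C_G(H)$ is smooth if and only if $\Lie(C)=\Lie(C_\red)$. Being
a $p$-subalgebra of $\g$, the Lie algebra $\Lie(C)=\g^H$ contains the semisimple
and nilpotent parts of its elements.
\end{proof}

For a connected algebraic group $K$, let $K^+$ be the preimage in $K$ of
$\Der(K/R_u(K))$. This is a smooth connected normal subgroup, $K/K^+$ is a torus,
and $K^+(k)$ is generated by the unipotent elements of $K(k)$. We put
$G^+=(G^\circ)^+$.

\subsection{Fixed points on tori}

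\begin{lemma}\label{lem:torus}
Let a finite group $V$ act on a torus $S$ with cocharacter lattice $M$. The
following are equivalent:
\begin{itemize}
\item[(a)] $S^V$ is smooth;
\item[(b)] the map $M^V\to(M/pM)^V$ is surjective;
\item[(c)] the finite group $H^1(V,M)$ has no $p$-torsion.
\end{itemize}
These conditions hold for $V$ if they hold for a Sylow $p$-subgroup of $V$.
\end{lemma}

\begin{proof}
We have $\dim S^V=\rank M^V$ and $\Lie(S^V)=(M/pM)^V\otimes k$. So the
equivalences follow from the exact sequence
$0\to M^V/pM^V\to(M/pM)^V\to H^1(V,M)[p]\to0$. Restriction to a Sylow $p$-subgroup
is injective on the $p$-torsion of $H^1(V,M)$, which gives the last claim.
\end{proof}

Lattices on which $H^1$ vanishes for all subgroups are the \emph{coflasque}
lattices of \cite{CS77}.

\subsection{Pretty good primes for algebraic groups}
Let $T$, $X$, $\Psi$ and $W$ be as in the introduction. The group $W$ is finite.
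Let $W^\circ\subseteq W$ be the Weyl group of $G^\circ$, and let $Y$ be the
cocharacter lattice of $T$. For $\Psi'\subseteq\Psi$ and a subgroup
$V\subseteq W$ put
\[
T(\Psi',V)=T^V\cap\bigcap_{\alpha\in\Psi'}\ker\alpha .
\]
The character group of this diagonalizable group scheme is \eqref{eq:pg}. Hence
$p$ is pretty good for $G$ if and only if all the $T(\Psi',V)$ are smooth.

\subsection{Reductive groups}\label{sec:red}
Now let $G$ be reductive, by which we mean that $G^\circ$ is. Let
$(X,\Phi,Y,\Phi^\vee)$ be the root datum of $G^\circ$ and fix a base of $\Phi$.
Then $W=W^\circ\rtimes\Gamma$, where $\Gamma$ is the stabilizer of the base, and
$\Gamma$ is identified with the image of $G$ in $\Out(G^\circ)$
(see \cite[XXIV, 1.3]{SGA3} for the structure of $\Aut(G^\circ)$). Put
\[
Q=\ZZ\Phi^\vee,\qquad \Lambda=Y/Q,\qquad Z=Z(G^\circ),\qquad
A=G^\circ/\Der G^\circ .
\]
The group $W$ acts on $\Lambda$, $Z$ and $A$ through $\Gamma$. The torsion subgroup
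of $\Lambda$ is the fundamental group of $\Der G^\circ$, and the quotient of
$\Lambda$ by it is the cocharacter lattice of $A$. We shall consider the following
conditions.
\begin{itemize}
\item[(R1)] The prime $p$ is good for $\Phi$, and condition (ii) of Theorem
\ref{thm:reductive} holds.
\item[(R2)] The group $\Lambda$ has no $p$-torsion.
\item[(R3)] The group schemes $Z^\Gamma$ and $A^\Gamma$ are smooth.
\end{itemize}
Recall that the bad primes are $2$ for components not of type $A$, $3$ for
components of exceptional type, and $5$ for components of type $E_8$.

\section{Smooth centralizers}\label{sec:smooth}

Throughout this section $G$ is an algebraic group and $H\subseteq G$ is a closed
subgroup scheme.

\subsection{Semisimple elements}
For $x\in\lt$ let $\Psi_x=\{\alpha\in\Psi\mid d\alpha(x)=0\}$, let $W_x$ be the
stabilizer of $x$ in $W$, and put $D_x=T(\Psi_x,W_x)$. By (F1), $x\in\Lie(D_x)$.

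\begin{lemma}\label{lem:ss}
Let $x\in\lt\cap\g^H$. Then $D_x\subseteq C_G(H)$. If $H$ meets every component of
$G$, then $W^\circ W_x=W$.
\end{lemma}

\begin{proof}
The smooth group $C_G(D_x)$ is contained in $G_x$, because $x\in\Lie(D_x)$. On the
other hand $D_x$ acts trivially on
$\Lie(G_x)=\g^T\oplus\bigoplus_{\alpha\in\Psi_x}\g_\alpha$. So the two group
schemes have the same Lie algebra. Hence $G_x$ is smooth and
$G_x^\circ\subseteq C_G(D_x)$. By the conjugacy of maximal tori,
$G_x=G_x^\circ\cdot N_{G_x}(T)$. The second factor acts on $T$ through $W_x$, so
it centralizes $D_x$. Thus $H\subseteq G_x=C_G(D_x)$, which is the first claim. If
$H$ meets every component of $G$, then so does $N_{G_x}(T)$, and the second claim
follows.
\end{proof}

\begin{corollary}\label{cor:ss}
If $p$ is pretty good for $G$, then every semisimple $x\in\g^H$ is $H$-integrable.
\end{corollary}

\begin{proof}
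By (F3) we may conjugate $H$ and $x$ so that $x\in\lt$. Then $D_x$ is a smooth
subgroup of $C_G(H)$ whose Lie algebra contains $x$.
\end{proof}

\subsection{Reductive groups}
The aim of this subsection is the following result.

\begin{thm}\label{thm:suff}
Let $G$ be reductive and assume \textup{(R1)--(R3)}. If $H$ meets every component
of $G$, then $C_G(H)$ is smooth.
\end{thm}

The proof needs three lemmas. A \emph{quasi-logarithm} on an algebraic group $K$
is a morphism of varieties $\lambda:K\to\Lie(K)$ with $\lambda(1)=0$ and
$d\lambda_1=\mathrm{id}$; we always specify the group for which it is equivariant.
Such maps go back to Bardsley and Richardson \cite{BR85}, and the name is from
\cite[1.8]{KV}.

\begin{lemma}\label{lem:transfer}
Let $G$ act by automorphisms on a connected algebraic group $K$ that has a
$G$-equivariant quasi-logarithm.
\begin{itemize}
\item[(a)] The group scheme $K^H$ is smooth.
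\item[(b)] If there is a $G$-equivariant separable isogeny $\pi:K^+\to G^+$, then
every nilpotent $e\in\g^H$ is $H$-integrable.
\end{itemize}
\end{lemma}

\begin{proof}
(a). The quasi-logarithm is \'etale at $1$. So it induces $H$-equivariant
isomorphisms between the infinitesimal neighbourhoods of $1$ in $K$ and those of
$0$ in $\Lie(K)$. Taking fixed points, we see that the completion of $K^H$ at $1$
is isomorphic to the completion of the vector space $\Lie(K)^H$ at $0$.

(b). Since $G^\circ/G^+$ is a torus, $e\in\Lie(G^+)$. The map $d\pi$ is an
equivariant isomorphism of $p$-Lie algebras, so $e=d\pi(e')$ for a nilpotent
$e'\in\Lie(K)^H=\Lie(K^H)$. By (a) and (F3), $e'\in\Lie(U)$ for a smooth connected
unipotent subgroup $U\subseteq K^H$. Then $U\subseteq K^+$, and $\pi$ maps $U$
into $C_G(H)_\red$.
\end{proof}

Let $G$ be reductive, and write the simply connected cover of $\Der G^\circ$ as a
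product $G_\simc=S_1\times\dots\times S_r$ of simple groups. Put $L_i=\GL_m$ if
$S_i=\SL_m$, and $L_i=S_i$ if $S_i$ is not of type $A$. Let
\[
L=L_1\times\dots\times L_r ,\qquad\text{so that } L^+=G_\simc .
\]
The action of $\Aut(\SL_m)$ extends to $\GL_m$: use conjugation and, for
$m\geq3$, the inverse transpose. The group $\Aut(G_\simc)$ is a product of wreath
products of the groups $\Aut(S_i)$ with symmetric groups. Hence its action extends
to $L$. In particular $G$ acts on $L$, and $G^\circ$ acts through the common
adjoint group of $G^\circ$ and $L$.

\begin{lemma}\label{lem:qlog}
If \textup{(R1)} holds, then $L$ has a $G$-equivariant quasi-logarithm.
\end{lemma}

\begin{proof}
We first find a quasi-logarithm $\lambda_i$ on $L_i$ that is equivariant for inner
automorphisms. On $\GL_m$ take $g\mapsto g-1$. If $S_i$ is not of type $A$, then
$p$ is very good for it. By \cite{Ri67} (see also the proof of
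\cite[Thm.\ 3.3]{He13}), there is a simple group $S'\subseteq\GL_m$ of the same
type for which $\Lie(S')$ is a direct summand of the $S'$-module $\Lie(\GL_m)$.
Let $\pr$ be the projection onto this summand. The covering $\rho:S_i\to S'$ is
separable, and we take $\lambda_i(g)=(d\rho)^{-1}\pr(\rho(g)-1)$.

The group $G(k)$ permutes the $L_i$. Let $N_i$ be the stabilizer of $L_i$, and let
$N_i'\subseteq N_i$ be the normal subgroup acting on $L_i$ by inner automorphisms.
Then $N_i/N_i'$ is the group of diagram automorphisms induced on the $i$-th
component, so its order is prime to $p$ by (R1). The average of the maps
$g\circ\lambda_i\circ g^{-1}$ over $g\in N_i/N_i'$ is an $N_i$-equivariant
quasi-logarithm on $L_i$. Do this for one factor in each orbit, transport the
result to the other factors by $G(k)$, and take the product. The resulting map is
equivariant for $G(k)$, hence for the smooth group $G$.
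\end{proof}

\begin{lemma}\label{lem:lattice}
Assume \textup{(R1)--(R3)}. Then $T^V$ is smooth for every subgroup
$V\subseteq W$ with $W^\circ V=W$.
\end{lemma}

\begin{proof}
Let $T_L=L^T$, a maximal torus of $L$, and let $Y_L$ be its cocharacter lattice.
Let $P$ be the coweight lattice of $\Phi$. The natural maps $Y\to P\leftarrow Y_L$
are $W$-equivariant and restrict to the identity on $Q$. Put $F=P/Q$ and
$\Lambda_L=Y_L/Q$. The group $W^\circ$ acts trivially on $\Lambda$, $\Lambda_L$ and
$F$, so their $V$-invariants are their $\Gamma$-invariants. By naturality, the
connecting maps $\Lambda^\Gamma\to H^1(V,Q)$ and $\Lambda_L^\Gamma\to H^1(V,Q)$
both factor through the connecting map
\[
\delta_V:F^\Gamma\to H^1(V,Q).
\]
For the rest of the proof we tensor all these abelian groups with $\ZZ_{(p)}$.

1. \emph{The map $\delta_V$ is surjective.} We have $T_L^V=L^N$, where $N$ is the
preimage of $V$ in $N_G(T)$. This is smooth by Lemmas \ref{lem:qlog} and
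\ref{lem:transfer}(a). So $H^1(V,Y_L)=0$ by Lemma \ref{lem:torus}, and
$\Lambda_L^\Gamma\to H^1(V,Q)$ is surjective.

2. \emph{The map $\Lambda^\Gamma\to F^\Gamma$ is surjective.} Each coroot
$\alpha^\vee$ is part of a basis of $Q$. By (R2), its image $h_\alpha$ in
$\lt=Y\otimes k$ is therefore non-zero. From
$s_\alpha(x)=x-d\alpha(x)h_\alpha$ we get $\lt^{W^\circ}=\Lie(Z)$, and so
$\Lie(T^W)=\Lie(Z^\Gamma)$. As $Z^\Gamma$ is a smooth subgroup of $T^W$, it follows
that $T^W$ is smooth. Thus $H^1(W,Y)=0$, and the composite
\[
\Lambda^\Gamma\longrightarrow F^\Gamma\xrightarrow{\ \delta_W\ }H^1(W,Q)
\]
is surjective. But $\delta_W$ is injective, because $P^W=0$. The claim follows.

3. By steps 1 and 2, $\Lambda^\Gamma\to H^1(V,Q)$ is surjective. Hence $H^1(V,Y)$
embeds in $H^1(V,\Lambda)$. The finite group $V\cap W^\circ$ acts trivially on
$\Lambda$, which is now torsion-free by (R2). So $H^1(V\cap W^\circ,\Lambda)=0$,
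and inflation gives $H^1(V,\Lambda)\cong H^1(\Gamma,\Lambda)$. The last group
vanishes because $A^\Gamma$ is smooth. Thus $H^1(V,Y)=0$, and Lemma
\ref{lem:torus} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
By (R2), the $G$-equivariant isogeny $L^+=G_\simc\to\Der G^\circ=G^+$ is
separable. So the nilpotent elements of $\g^H$ are $H$-integrable, by Lemmas
\ref{lem:qlog} and \ref{lem:transfer}(b).

Let $x\in\g^H$ be semisimple. We may assume that $x\in\lt$. By Lemmas \ref{lem:ss}
and \ref{lem:lattice}, $S=(T^{W_x})^\circ$ is a torus, and $x\in\Lie(S)$. If
$\alpha\in\Psi_x$, then $s_\alpha\in W_x$. So $\alpha$ is orthogonal to all
cocharacters of $S$, and $S\subseteq\ker\alpha$. Therefore
$S\subseteq D_x\subseteq C_G(H)$, and $x$ is $H$-integrable. Now apply Lemma
\ref{lem:jordan}.
\end{proof}

\subsection{Subgroups of maximal rank}

\begin{proposition}\label{prop:maxrank}
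Let $G'$ be a connected reductive group for which $p$ is good, and let
$G\subseteq G'$ be a smooth subgroup containing a maximal torus $T$ of $G'$. Put
$\overline G=G^\circ/R_u(G^\circ)$, and suppose that the fundamental group of
$\Der\overline G$ has order prime to $p$. Then every nilpotent $e\in\g^H$ is
$H$-integrable.
\end{proposition}

\begin{proof}
Form $L$ for the group $G'$, and let $\lambda$ be the $G'$-equivariant
quasi-logarithm of Lemma \ref{lem:qlog}. Let $K$ be the reduced identity component
of the preimage in $L$ of $G^\circ/Z(G')\subseteq G'/Z(G')=L/Z(L)$. It is stable
under $G$ and has the torus $T_L=L^T$ as a Cartan subgroup. By equivariance,
$\lambda(T_L)\subseteq\Lie(L)^T=\Lie(T_L)$. So $\lambda(K)\subseteq\Lie(K)$ by
(F4), and $\lambda$ restricts to a $G$-equivariant quasi-logarithm on $K$.

We have $K^+\subseteq L^+=G'_\simc$. The unipotent elements of $K(k)$ and of
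$G^\circ(k)$ both correspond bijectively to those of $(G^\circ/Z(G'))(k)$. Hence
$G'_\simc\to G'$ restricts to a $G$-equivariant isogeny $K^+\to G^+$. Its kernel
$N$ is central and diagonalizable, so it meets $R_u(K^+)$ trivially. As
$R_u(K^+)$ maps onto $R_u(G^+)$, the induced isogeny
$K^+/R_u(K^+)\to\Der\overline G$ of semisimple groups is central with kernel
isomorphic to $N$. So the order of $N$ is prime to $p$, and Lemma
\ref{lem:transfer}(b) applies.
\end{proof}

\subsection{Groups defined in small degree}
Here we integrate nilpotent elements by truncated exponentials, a method familiar
from \cite{No87} and \cite{HS16}. The obvious curve $\exp(te)$ can have degree
$n-1$ in $t$. To reach the optimal bound we need a curve of degree $n-2$.

\begin{proposition}\label{prop:degree}
Let $G\subseteq\GL_n$ be defined in degree $d\geq2$, and let $p>d(n-2)$. Then
every nilpotent $e\in\g^H$ is $H$-integrable.
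\end{proposition}

\begin{proof}
We may assume that $e\neq0$, so that $n\geq2$. The hypothesis gives $p\geq n$. Let
$k[e]$ be the matrix algebra generated by $e$. As $H$ fixes $k[e]$ pointwise, it
is enough to find a reduced subscheme of $G\cap k[e]$ to which $e$ is tangent
at $1$.

For any $k$-algebra $R$, the map $\exp(y)=\sum_{i<n}y^i/i!$ is a homomorphism from
the additive group of $eR[e]$ to $\GL_n(R)$. If $y\in\g\cap ek[e]$, the
homomorphism $\alpha_p\to\GL_n$, $r\mapsto\exp(ry)$, factors through $G$ by (F2).
That is,
\begin{equation}\label{eq:exp}
\exp(ry)\in G(R)\quad\text{whenever } r\in R \text{ and } r^p=0 .
\end{equation}

Suppose that $c(t)=1+te+\cdots$ is a polynomial of degree at most $n-2$ in $t$,
that $c(t)-1$ has coefficients in $ek[e]$, and that $c(t)$ reduces to an element
of $G(k[t]/(t^p))$. Let $f$ be one of the polynomials defining $G$. It vanishes on
the reduced scheme $G$, so $f(c(t))$ is divisible by $t^p$. But its degree is at
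most $d(n-2)<p$. Hence $f(c(t))=0$. So $c$ is a morphism from the affine line to
$G\cap k[e]$, and we are done.

If $e^{n-1}=0$, then $c(t)=\exp(te)$ has these properties, by \eqref{eq:exp}. So
assume that $e^{n-1}\neq0$. Then every matrix commuting with $e$ lies in $k[e]$.
By (F3), $e\in\Lie(U)$ for a smooth connected unipotent subgroup $U\subseteq G$.
If $U$ is commutative, then $U\subseteq G\cap k[e]$ and we are done again.

Otherwise, choose a basis in which $U$ is upper unitriangular, and let $U'$ be the
last non-trivial term of its lower central series. Then $U'$ is smooth, connected
and central in $U$, so it lies in $k[e]$. Its elements have zero entries on the
first superdiagonal, while all entries of $e$ there are non-zero. Hence
$U'\subseteq1+e^2k[e]$. So $\Lie(U')\subseteq\g$ contains an element
\[
z\in e^j+e^{j+1}k[e],\qquad\text{for some } j \text{ with } 2\leq j\leq n-1 .
\]
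For $\kappa\in k$ consider
\[
c(t)=\exp(te)\exp(\kappa t^jz)
=\sum_{a+jb\leq n-1}\frac{\kappa^b}{a!\,b!}\,t^{a+jb}e^az^b .
\]
It begins with $1+te$, and it reduces to an element of $G(k[t]/(t^p))$ by
\eqref{eq:exp}. Its coefficient of $t^{n-1}$ is $q(\kappa)e^{n-1}$, where
\[
q(\kappa)=\sum_{a+jb=n-1}\frac{\kappa^b}{a!\,b!}.
\]
The polynomial $q$ is not constant, since the term with $b=1$ occurs. If we choose
$\kappa$ to be a root of $q$, then $c(t)$ has degree at most $n-2$, as required.
\end{proof}

\section{Non-smooth centralizers}\label{sec:nonsmooth}

As in \cite[\S4]{He13}, we look for non-smooth centralizers among subgroups that
contain $T$.

\begin{lemma}\label{lem:nec}
Let $G$ be an algebraic group, let $D=T(\Psi',V)$, and let $M$ be the smooth group
$C_G(D)$. If $C_G(M)$ is smooth, then so is $D$.
\end{lemma}

\begin{proof}
Put $C=C_G(M)$. Clearly $D\subseteq T\cap C$. Conversely, $\Lie(M)$ contains
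$\g_\alpha$ for all $\alpha\in\Psi'$, and $M(k)$ contains representatives of all
elements of $V$. So $T\cap C=D$.

Since $T\subseteq M$, we have $C^\circ\subseteq C_G(T)^\circ=T\times U$ with $U$
unipotent. If $C$ is smooth, then $C^\circ=S\times U'$ with a torus $S\subseteq T$
and $U'\subseteq U$, by (F4). Thus $S=T\cap C^\circ$ is a smooth open subgroup
scheme of $D$.
\end{proof}

For reductive groups we now prove the converse of Lemma \ref{lem:lattice}.

\begin{proposition}\label{prop:nec}
Let $G$ be reductive. Suppose that $T^V$ is smooth for every subgroup
$V\subseteq W$ with $W^\circ V=W$. Then \textup{(R1)--(R3)} hold.
\end{proposition}

\begin{proof}
1. \emph{The center.} Cocharacters fixed by $W^\circ$ are central in $G^\circ$. So
$Z^\Gamma$ is a closed subgroup scheme of the smooth group $T^W$ of the same
dimension. It is therefore smooth.

2. \emph{The group $\Lambda$.} The group $E=Y\rtimes W$ acts on $Y\otimes\RR$ by
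affine maps and permutes the alcoves. Its normal subgroup $Q\rtimes W^\circ$
permutes them simply transitively (\cite[VI, \S2]{Bou68}). So the stabilizer of an
alcove is a complement to this subgroup, and the projection
$E\to\Lambda\rtimes\Gamma$ has a homomorphic section $s$.

Let $\Omega\subseteq\Lambda\rtimes\Gamma$ be a finite subgroup mapping onto
$\Gamma$. The finite group $s(\Omega)$ meets $Y$ trivially. So it has the form
$\{(c(v),v)\mid v\in V\}$, where $V\subseteq W$ satisfies $W^\circ V=W$ and
$c:V\to Y$ is a cocycle. By Lemma \ref{lem:torus}, $mc$ is a coboundary for some
$m$ prime to $p$. Reducing modulo $Q$, we find $\mu\in\Lambda$ such that
\begin{equation}\label{eq:cob}
ma=\gamma\mu-\mu\qquad\text{for all }(a,\gamma)\in\Omega .
\end{equation}
First take $\Omega=\Lambda_{\mathrm{tors}}\rtimes\Gamma$. Then \eqref{eq:cob} with
$\gamma=1$ shows that $m$ kills $\Lambda_{\mathrm{tors}}$, which proves (R2). Next
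take for $\Omega$ the graph of any cocycle $\Gamma\to\Lambda$. Then \eqref{eq:cob}
shows that its class has order prime to $p$. So $H^1(\Gamma,\Lambda)$ has no
$p$-torsion. By (R2), the same holds for
$H^1(\Gamma,\Lambda/\Lambda_{\mathrm{tors}})$. Hence $A^\Gamma$ is smooth, and
(R3) holds.

3. \emph{The root system.} Suppose that (R1) fails for an irreducible component
$\Phi_1$, and let $\Gamma_1$ be its stabilizer in $\Gamma$. Then we are in one of
the following cases:
\begin{itemize}
\item $p=2$, and $\Phi_1$ is not of type $A$, or it is of type $A_m$ with $m\geq2$
and $\Gamma_1$ acts non-trivially on its diagram;
\item $p=3$, and $\Phi_1$ is of exceptional type, or it is of type $D_4$ and
$\Gamma_1$ is transitive on the three end nodes;
\item $p=5$, and $\Phi_1$ is of type $E_8$.
\end{itemize}
Consider the extended Dynkin diagram of $\Phi_1$ (\cite[Planches]{Bou68}), and let
$\beta_1$ be the negative of the highest root. For $p=3$ let $\beta_2$ be the
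unique neighbour of $\beta_1$. For $p=5$ let
$(\beta_2,\beta_3,\beta_4)=(\alpha_8,\alpha_7,\alpha_6)$. In each case
$\beta_1,\dots,\beta_{p-1}$ is a path of long roots fixed by $\Gamma_1$. The nodes
outside the path that are adjacent to it form a single $\Gamma_1$-orbit $O$, and
they are attached to the path at $\beta_{p-1}$ only. (The set $O$ has two elements
in type $A_m$, three in type $D_4$ with $p=3$, and one otherwise.)

Put $y_1=\sum_{i=1}^{p-1}i\beta_i^\vee$ and
$y=\sum_{\gamma\in\Gamma/\Gamma_1}\gamma y_1\in Y^\Gamma$. For a node $\beta$ of
the extended diagram of $\Phi_1$ we compute
\[
\langle\beta,y\rangle=\langle\beta,y_1\rangle=
\begin{cases}
p&\text{if }\beta=\beta_{p-1},\\
1-p&\text{if }\beta\in O,\\
0&\text{otherwise.}
\end{cases}
\]
Let $V$ be generated by $\Gamma$ and the reflections $s_\beta$ in the nodes
$\beta\notin O$. Then $V$ fixes the class of $y$ in $Y/pY$. By Lemma
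\ref{lem:torus} there is $y'\in Y^V$ with $y'\equiv y \pmod{pY}$. The function
$\beta\mapsto\langle\beta,y'\rangle$ vanishes on the nodes outside $O$ and is
constant on $O$. The nodes satisfy a linear relation with positive coefficients,
so this constant is $0$. But it is congruent to $1$ modulo $p$, a contradiction.
\end{proof}

\begin{thm}\label{thm:fine}
For a reductive group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $C_G(H)$ is smooth for every closed subgroup scheme $H$ that meets
every component of $G$;
\item[(b)] $H^1(V,Y)$ has no $p$-torsion for any subgroup $V\subseteq W$ with
$W^\circ V=W$;
\item[(c)] conditions \textup{(R1)--(R3)} hold.
\end{itemize}
\end{thm}

\begin{proof}
For $V$ as in (b), let $H$ be its preimage in $N_G(T)$. Then $H$ meets every
component of $G$, and $C_G(H)\cap G^\circ=T^V$. So (a) implies (b), by Lemma
\ref{lem:torus}. Proposition \ref{prop:nec} shows that (b) implies (c), and
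Theorem \ref{thm:suff} shows that (c) implies (a).
\end{proof}

\begin{remark}
Let $G_0$ be connected reductive and let $\Gamma\subseteq\Out(G_0)$ be finite.
Lift $\Gamma$ to $\Aut(G_0)$ by a pinning and apply the theorem to
$G_0\rtimes\Gamma$. We find that (R1)--(R3) hold if and only if $G_0^H$ is smooth
for every affine group scheme $H$ of finite type that acts on $G_0$ with image
$\Gamma$ in $\Out(G_0)$. This can happen when $p$ is not pretty good for $G_0$.
An example is $G_0=\SL_p$ with $p$ odd and $\Gamma=\Out(G_0)$.
\end{remark}

The next example shows that nilpotent elements can obstruct smoothness as soon as
the bound of Proposition \ref{prop:degree} fails.

\begin{example}\label{ex:sharp}
Let $d\geq2$ and $p\leq d(n-2)$. Put $m=\min(n-1,p)$. Then $2\leq m\leq p$ and
$p\leq d(m-1)$. Let $J$ be the upper triangular nilpotent Jordan block of size
$m$, and define
\[
G=\left\{\begin{pmatrix}\exp(aJ)&v\\0&1\end{pmatrix}\ \Big|\ v_m=a^p\right\}
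\subseteq\GL_{m+1}\subseteq\GL_n ,
\]
where $v$ is a column with entries $v_1,\dots,v_m$. Both $a$ and $v_m$ are
additive under matrix multiplication. So $G$ is a smooth connected unipotent group
with coordinates $a,v_1,\dots,v_{m-1}$. Its maximal torus is trivial, so $p$ is
pretty good for $G$.

The group $G$ is defined in degree $d$. Indeed, the block $\exp(aJ)$ is described
by linear equations together with the quadratic equations
$j\,g_{1,j+1}=g_{1,2}\,g_{1,j}$ for $2\leq j<m$. Moreover, since $p\leq d(m-1)$,
the function $a^p$ is a scalar multiple of a product of $d$ entries of this block.

The element $e=\left(\begin{smallmatrix}J&0\\0&0\end{smallmatrix}\right)$ lies in
$\g$, and $e^p=0$. By (F2), the matrices $\exp(re)$ with $r^p=0$ form a subgroup
scheme $H\cong\alpha_p$ of $G$, and $C_G(H)=G_e$. This is cut out by $Jv=0$, that
is, by $v_2=\dots=v_{m-1}=0$ and $a^p=0$. It is not smooth.
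\end{example}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion follows from Lemma \ref{lem:nec}, and the last from Example
\ref{ex:sharp}. Suppose that $p$ is pretty good for $G$, and let $H\subseteq G$ be
a closed subgroup scheme.

(a). Let $G_1$ be the union of the components of $G$ that meet $H$. This is a
reductive group whose Weyl group is contained in $W$. All the groups
$T^V=T(\emptyset,V)$ are smooth, so $C_{G_1}(H)$ is smooth by Theorem
\ref{thm:fine}. It is open in $C_G(H)$, which is therefore smooth.

(b). Let $G'$ be the ambient group and $\Phi$ its root system. If $G$ is
parabolic, then $\Psi\cup-\Psi=\Phi$. So $X/\ZZ\Phi'$ has no $p$-torsion for any
$\Phi'\subseteq\Phi$, and this implies that $p$ is good for $G'$
(\cite[Lem.\ 2.10]{He13}). Thus $p$ is good for $G'$ in either case. The torus $T$
maps isomorphically onto a maximal torus of $\overline G=G^\circ/R_u(G^\circ)$,
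and the Weyl group of $\overline G$ is $W^\circ$ (\cite[11.20]{Bo91}). By
Proposition \ref{prop:nec}, $\overline G$ satisfies (R2). Now $C_G(H)$ is smooth
by Proposition \ref{prop:maxrank}, Corollary \ref{cor:ss} and Lemma
\ref{lem:jordan}.

(c). Combine Proposition \ref{prop:degree}, Corollary \ref{cor:ss} and Lemma
\ref{lem:jordan}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reductive}]
Apply Theorem \ref{thm:fine} to all open subgroups of $G$. We see that all
centralizers in $G$ are smooth if and only if (R1)--(R3) hold with $\Gamma$
replaced by each of its subgroups $\Sigma$. For $\Sigma=1$ these conditions say
that $p$ is good and that $Y/\ZZ\Phi^\vee$ and $X/\ZZ\Phi$ have no $p$-torsion.
This is equivalent to (i), by \cite[Lem.\ 2.12(a)]{He13}. So (i)--(iii) are
necessary.

Conversely, (i) and (ii) give (R1) and (R2) for all $\Sigma$. By (i), $Z^\circ$ is
a torus, and $(Z^\circ)^\Sigma$ is open in $Z^\Sigma$. The last assertion of Lemma
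\ref{lem:torus} now shows that (iii) implies (R3) for all $\Sigma$.
\end{proof}

\section{Consequences and examples}\label{sec:further}

\subsection{Arbitrary algebraic groups}
By Example \ref{ex:sharp}, the weights and the Weyl group do not decide in general
whether all centralizers are smooth. The following statement identifies what is
missing. For $D$-standard reductive groups, the smoothness of $Z(G_e)$ is a
theorem of McNinch and Testerman (\cite[Thm.\ A]{MT09}).

\begin{corollary}
All centralizers in an algebraic group $G$ are smooth if and only if $p$ is pretty
good for $G$ and $Z(G_e)$ is smooth for every nilpotent $e\in\g$.
\end{corollary}

\begin{proof}
Let $E$ be the commutative subgroup scheme attached by (F2) to the $p$-subalgebra
generated by $e$. Then $G_e=C_G(E)$ (see the proof of \cite[Lem.\ 3.1]{He13}) and
$E\subseteq G_e$. Hence $C_G(G_e)\subseteq G_e$, that is, $Z(G_e)=C_G(G_e)$. With
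Lemma \ref{lem:nec}, this shows that the conditions are necessary.

Conversely, let $e\in\g^H$ be nilpotent. Then $H\subseteq G_e$, so $C_G(G_e)$ is a
smooth subgroup of $C_G(H)$. Its Lie algebra $\g^{G_e}$ contains $e$. Now apply
Corollary \ref{cor:ss} and Lemma \ref{lem:jordan}.
\end{proof}

We also obtain an explicit form of \cite[Thm.\ 1.1]{MST} for the conjugation
action of a smooth group. Unlike the bound in Theorem \ref{thm:main}, this one is
not claimed to be optimal.

\begin{corollary}
Let $G\subseteq\GL_n$ be an algebraic group defined in degree $d\geq2$. If
$p>d^{\,n-1}$, then all centralizers in $G$ are smooth.
\end{corollary}

\begin{proof}
Since $d^{\,n-1}\geq d(n-2)$, it suffices to show that $p$ is pretty good for $G$.
We may assume that $T$ is diagonal and has dimension $r\geq1$. Let
$\chi_1,\dots,\chi_n\in X$ be the diagonal entries and put $\chi_0=0$. These
characters generate $X$, and the set they form is stable under $W$. So
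$M=\ZZ\Psi'+\sum_{w\in V}(w-1)X$ is spanned by differences $\chi_i-\chi_j$. Choose
linearly independent differences $\delta_1,\dots,\delta_r$ such that the first $s$
of them lie in $M$ and span $M\otimes\QQ$. The torsion subgroup of $X/M$ is then a
subquotient of $X/\sum_{i=1}^r\ZZ\delta_i$.

The order $N$ of the latter group is the length of a finite subscheme of the
smooth variety $T$ cut out by $r$ affine linear equations. By the refined B\'ezout
theorem (\cite[\S12.3]{Fu98}), $N\leq\deg T$. As $T$ is a maximal torus, it is an
irreducible component of the zero set in $\Gm^n$ of the equations of $G$. It is
therefore also a component of the zero set of $n-r$ general linear combinations of
them, and the same theorem gives $\deg T\leq d^{\,n-r}$. Thus $N<p$.
\end{proof}

\subsection{Disconnected reductive groups}

\begin{example}
(a). For the wreath product of $\GL_n$ with any finite permutation group, the
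cocharacter lattices of $Z$ and $A$ are permutation modules. So all centralizers
are smooth in every characteristic.

(b). If $G^\circ$ is semisimple, condition (iii) of Theorem \ref{thm:reductive}
follows from (i). For $G^\circ$ simple and $p$ very good, all centralizers in $G$
are thus smooth with exactly two exceptions: type $A_{2m}$ with $p=2$ and
$\Gamma\neq1$, and type $D_4$ with $p=3$ and $|\Gamma|$ divisible by $3$.

(c). Both halves of (iii) are needed. Let $p=2$ and
$G^\circ=(\SL_2\times\Gm^2)/\mu_2$, with $\mu_2$ embedded diagonally in all three
factors. Let $G=G^\circ\rtimes\Gamma$, where $\Gamma$ has order $2$ and swaps the
two copies of $\Gm$. Then (i) and (ii) hold, and $Z^\Gamma\cong\Gm$ is smooth, but
$A^\Gamma\cong\Gm\times\mu_2$ is not. For the dual root datum the roles of $Z$ and
$A$ are exchanged.
\end{example}

Recall that $(\GL_n,G)$ is a \emph{reductive pair} if $G\subseteq\GL_n$ is
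reductive and $\g$ is a direct summand of the $G$-module $\Lie(\GL_n)$. All
centralizers in $G$ are then smooth (\cite[Lems.\ 3.5, 3.6]{He13}). Our last
example shows that the converse is false.

\begin{example}\label{ex:nopair}
Let $\Gamma=\langle\sigma,\tau\rangle\cong(\ZZ/p\ZZ)^2$, and define $Y$ by the
exact sequence
\[
0\to Y\to\ZZ[\Gamma]^2\xrightarrow{(\sigma-1,\ \tau-1)}\ZZ[\Gamma]\to\ZZ\to0 .
\]
Let $T$ be the torus with cocharacter lattice $Y$ and put $G=T\rtimes\Gamma$. For
every subgroup $\Sigma\subseteq\Gamma$, dimension shifting in Tate cohomology
gives $H^1(\Sigma,Y)\cong\widehat H^{-1}(\Sigma,\ZZ)=0$. So all centralizers in
$G$ are smooth, by Theorem \ref{thm:reductive}.

Suppose that $(\GL_n,G)$ is a reductive pair, with equivariant projection $\pr$
onto $\lt$. Then $t\mapsto\pr(t-1)$ is a $\Gamma$-equivariant quasi-logarithm on
$T$. Pulling back linear forms along it splits the map $k[T]\to\lt^*$,
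$f\mapsto df_1$. So $\lt^*$ is a direct summand of the permutation module
$k[T]=k[X]$, and hence of a finite-dimensional one. Transitive permutation modules
of a $p$-group are indecomposable over $k$. By the Krull--Schmidt theorem, $\lt^*$
and $\lt$ are thus permutation modules.

Now $\dim\lt=p^2+1$ and $\dim\lt^\Gamma=\rank Y^\Gamma=2$. So a permuted basis of
$\lt$ has two orbits, necessarily of sizes $p^2$ and $1$, and $\lt$ has a free
summand. On the other hand, let $I\subseteq k[\Gamma]$ be the augmentation ideal.
As $\sigma-1$ and $\tau-1$ are linearly independent modulo $I^2$, the submodule
$\lt=Y\otimes k$ of $k[\Gamma]^2$ lies in $I\oplus I$. It is therefore killed by
$\sum_{\gamma\in\Gamma}\gamma$, a contradiction.
\end{example}

\end{document}
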